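# Non-reciprocal order by disorder from phase slips: exact orbit selection and a discontinuous chiral transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two ferromagnetic communities of XY spins with anti-symmetric mutual coupling have a continuous family of marginal orbits. Noise selects one of them and produces a rotating (chiral) state. The existing theory attributes this to an entropic torque of second order in the noise strength $\sigma$. We show that this torque cancels, as does every higher power of $\sigma$, because of a conservation law. The selection is instead driven by $2\pi$ phase slips of individual spins. For the all-to-all model in the thermodynamic limit, we find the selected angle and the region where chiral states exist, exactly and at every noise strength. At weak noise we derive the true torque, a difference of two Arrhenius rates with explicit prefactors, and prove that magnetized initial states converge to the selected orbit. With a small reciprocal coupling $j_+$, chirality sets in at $\sigma\propto1/\ln(1/j_+)$ rather than at $\sigma\propto\sqrt{j_+}$, and it does so discontinuously, with a window of bistability.

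## I. INTRODUCTION

Many-body systems whose interactions violate the action–reaction principle can settle into states that move forever [1–3]. The simplest example has two groups of spins, of which the first aligns with the second while the second anti-aligns with the first. The two magnetizations may then rotate together at a fixed relative angle, in a spontaneously chosen direction. This chiral phase is stabilized by noise or disorder [2].

Hanai [1] explained this by an analogy with order by disorder in frustrated magnets [4,5]. Anti-symmetric coupling leaves the relative angle $\Delta$ undetermined, and fluctuations lift the degeneracy. For intra-community coupling $j_0$, and inter-community coupling with reciprocal part $j_+$ and anti-symmetric part $j$, a Gaussian treatment of the fluctuations gave

$$
\dot\Delta\simeq\Big[-2j_++\frac{j_0j^2\sigma^2}{2}\,\frac{\cos\Delta}{(j_0^2-j^2\cos^2\Delta)^2}\Big]\sin\Delta . \tag{1}
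$$

The second term is the entropic torque, a main result of that work. It favors $\Delta=\pm\pi/2$ and predicts a continuous transition at $\sigma_c\propto\sqrt{|j_+|}$.

Rotating states of two noisy populations have also been studied within a Gaussian closure [6]. The rigorous classification of Ref. [7] concerns time-independent states, for which $\Delta$ is $0$ or $\pi$. Recent work has developed the conservative dynamics without noise [8] and the breakdown of chiral order in spatially extended flocks [9,10]. We know of no controlled derivation of the torque, and of no proof that the selection takes place.

In this paper we supply both. Order by disorder does occur, but Eq. (1) is not its weak-noise limit. We prove the following.

1. At $j_+=0$ and any noise strength, an explicit formula gives the selected angle, and two inequalities decide whether a chiral state exists (Theorem 1).
2. The entropic torque vanishes to all orders in $\sigma$. It equals the difference between the phase-slip rates of the two communities (Theorem 2).
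3. At weak noise, magnetized initial states converge to the selected orbit (Theorem 3).
4. For $j_+\to0$ the noise-induced transition is discontinuous and occurs at logarithmically small noise (Theorem 4).

Section II identifies the conservation law and the term missing from Eq. (1). Section III treats orbit selection, Sec. IV the transition, and Sec. V the remaining questions. The proofs are in the appendices.

## II. A CONSERVATION LAW BEHIND THE "ACCIDENTAL DEGENERACY"

Consider XY spins on any finite graph,

$$
\dot\theta_i=-\sum_kJ_{ik}\sin(\theta_i-\theta_k)+\eta_i,\qquad
\langle\eta_i(t)\eta_k(t')\rangle=\sigma\delta_{ik}\delta(t-t'). \tag{2}
$$

We follow the angles continuously on the real line. Suppose there are weights $\zeta_i$, of either sign, with $\zeta_iJ_{ik}=\zeta_kJ_{ki}$. The interaction terms then cancel in pairs, and

$$
Q=\sum_i\zeta_i\theta_i\quad\text{obeys}\quad \dot Q=\sum_i\zeta_i\eta_i . \tag{3}
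$$

This is a signed version of the familiar conservation of the mean phase in reciprocal Kuramoto models.

It applies to both two-community models of Ref. [1], all-to-all and hypercubic, when $j_{\rm AB}=-j_{\rm BA}$. The weights are $1/N_{\rm A}$ on community A and $-1/N_{\rm B}$ on community B. Thus $Q$ is the difference of the two mean angles, and it has no drift at any noise strength. It is close to the angle between the magnetizations as long as every spin stays near its own magnetization. Small fluctuations therefore cannot make that angle drift.

From now on we study the all-to-all model, $J_{ik}=j_{ab}/N_b$ for $i$ in community $a$ and $k$ in community $b$. For $N_{\rm A},N_{\rm B}\to\infty$ it is described by [7]

$$
\dot\theta_a={\rm Im}(H_ae^{-i\theta_a})+\eta_a,\qquad H_a=\sum_bj_{ab}\psi_b,\qquad \psi_a=\langle e^{i\theta_a}\rangle=r_ae^{i\phi_a}. \tag{4}
$$

We write

$$
D=\sigma/2,\qquad \Delta=\phi_{\rm A}-\phi_{\rm B},\qquad j_{\rm AB}=j_++j,\qquad j_{\rm BA}=j_+-j,
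$$

and take $j,j_{\rm AA},j_{\rm BB}>0$. Averaging Eq. (4) gives $\frac{d}{dt}\langle\theta_a\rangle={\rm Im}(H_a\psi_a^*)$. In terms of $y_a=\theta_a-\phi_a$, this yields the exact balance

$$
\frac{d}{dt}\big[\Delta+\langle y_{\rm A}\rangle-\langle y_{\rm B}\rangle\big]=-2j_+r_{\rm A}r_{\rm B}\sin\Delta . \tag{5}
$$

At $j_+=0$, a sustained change of $\Delta$ requires spins to wind around their magnetization. We call such a winding a phase slip.

To see how Eq. (1) misses this, write $H_ae^{-i\phi_a}=k_a+i\tau_a$, so that

$$
\begin{aligned}
k_{\rm A}&=j_{\rm AA}r_{\rm A}+j_{\rm AB}r_{\rm B}\cos\Delta,&\tau_{\rm A}&=-j_{\rm AB}r_{\rm B}\sin\Delta,\\
k_{\rm B}&=j_{\rm BB}r_{\rm B}+j_{\rm BA}r_{\rm A}\cos\Delta,&\tau_{\rm B}&=j_{\rm BA}r_{\rm A}\sin\Delta .
\end{aligned}\tag{6}
$$

Let $u=1-\cos y$ and $\varepsilon_a=\langle u\rangle_a=1-r_a$. Itô's formula for $e^{i\theta_a}$, with $\langle\sin y\rangle_a=0$, gives exactly

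$$
\dot\varepsilon_a=Dr_a-2k_a\varepsilon_a+k_a\langle u^2\rangle_a-\tau_a\langle u\sin y\rangle_a, \tag{7}
$$

$$
\dot\phi_a=\tau_ar_a+R_a,\qquad R_a=\frac{\tau_a{\rm Var}_a(u)+k_a\langle u\sin y\rangle_a}{r_a}, \tag{8}
$$

$$
\dot\Delta=-2j_+r_{\rm A}r_{\rm B}\sin\Delta+R_{\rm A}-R_{\rm B}. \tag{9}
$$

For $D,j_+\to0$ we have $k_a\to\kappa_a$ and $\tau_a\to-\omega$, where

$$
\kappa_{\rm A}=j_{\rm AA}+j\cos\Delta,\qquad \kappa_{\rm B}=j_{\rm BB}-j\cos\Delta,\qquad \omega=j\sin\Delta . \tag{10}
$$

The following leading-order estimate locates the discrepancy and is not used in the proofs. A Gaussian of variance $D/\kappa_a$ has ${\rm Var}(u)\simeq D^2/2\kappa_a^2$ and $\langle u\sin y\rangle=0$. Inserting these values in Eq. (9) reproduces Eq. (1). However, the drift of $y$ contains the term $-\tau_ay^2/2$, which generates a third cumulant $-\tau_aD^2/\kappa_a^3$. Hence $k_a\langle u\sin y\rangle\simeq-\tau_aD^2/2\kappa_a^2$, and the two terms of $R_a$ cancel. Non-Gaussian corrections are known to matter in noisy oscillator ensembles [11], and here they remove the entire effect.

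## III. TIME CRYSTALLINE ORDER BY DISORDER

### A. Orbit selection at arbitrary noise strength

A *steady state* is a solution of Eq. (4) with $(\psi_{\rm A},\psi_{\rm B})\ne(0,0)$ whose two densities rotate rigidly at a common frequency $\Omega$. It is *static* if $\Omega=0$ and *chiral* otherwise.

In a steady state, each spin follows a rotating field of strength $h_a=|H_a|$. Because it occasionally slips, its mean angular velocity is $\Omega(1-m_a)$, where $m_a=m(\Omega,h_a)$ and

$$
m(f,h)=\frac{Z(f,0)}{Z(f,h)},\qquad Z(f,h)=\int_0^{2\pi}e^{-fs/D}I_0\Big(\frac{2h}{D}\sin\frac s2\Big)ds . \tag{11}
$$

Here $I_0$ is the modified Bessel function. This is Stratonovich's formula for a tilted periodic potential [12], rederived in Appendix A. The slip fraction $m$ is even in $f$ and strictly decreasing in $h$.

The same mean velocity equals ${\rm Im}(H_a\psi_a^*)$, so

$$
\Omega(1-m_{\rm A})=-j_{\rm AB}r_{\rm A}r_{\rm B}\sin\Delta,\qquad \Omega(1-m_{\rm B})=j_{\rm BA}r_{\rm A}r_{\rm B}\sin\Delta . \tag{12}
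$$

Every chiral state therefore satisfies

$$
j_+(2-m_{\rm A}-m_{\rm B})=j\,(m_{\rm B}-m_{\rm A}). \tag{13}
$$

In particular, chiral states can branch off a static state only where Eq. (13) holds with $m_a=m(0,h_a)=I_0(h_a/D)^{-2}$. The same factor $1-I_0^{-2}$ governs phase diffusion in the reciprocal one-community model [13].

At $j_+=0$, Eq. (13) says that the two communities slip equally often. By monotonicity they feel fields of equal strength, and this fixes the angle.

**Theorem 1.** *Let $j_+=0$ and $\sigma>0$. A chiral state exists if and only if*

$$
|j_{\rm AA}-j_{\rm BB}|<2j\qquad\text{and}\qquad \sigma<\tfrac12(j_{\rm AA}+j_{\rm BB}).
$$

*Every chiral state has $r_{\rm A}=r_{\rm B}$ and $\Delta=\pm\Delta_*$, where $\Delta_*\in(0,\pi)$ is given by*

$$
\cos\Delta_*=\frac{j_{\rm BB}-j_{\rm AA}}{2j}. \tag{14}
$$

The proof is in Appendix B. The selected angle does not depend on the noise that selects it.

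The simulations of Ref. [1] at $j=1$ and $\sigma=1.5$ agree with the theorem. They show a chiral state with $\Delta=\pm\pi/2$ for $(j_{\rm AA},j_{\rm BB})=(3,3)$, and static states for $(5,2)$ and $(2,5)$.

### B. The entropic torque at weak noise

For the dynamical results we fix $j_{\rm AA},j_{\rm BB}>j$, assume $|j_+|\le D^{3/2}$, and take $D$ small. We call the initial state *magnetized* if

$$
\big\langle e^{\gamma_0(1-\cos y_a)/D}\big\rangle\le M_0\qquad(a={\rm A,B}), \tag{15}
$$

for fixed constants $\gamma_0,M_0>0$. This includes the perfectly aligned initial states of Ref. [1]. By the parity symmetry $\theta\to-\theta$ it suffices to describe $\Delta\in(0,\pi)$.

A spin of community $a$ slips by crossing the barrier

$$
U_a(\Delta)=2(\kappa_a-\omega\beta_a),\qquad \beta_a=\arctan(\kappa_a/\omega). \tag{16}
$$

With $b$ denoting the other community, define the Kramers-type [14] slip rates

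$$
\begin{aligned}
\Gamma_a&=\kappa_a\,e^{\chi_a}\,e^{-U_a/D},\\
\chi_a&=\frac{\kappa_a}{\kappa_b}\Big[1+\frac{j_{aa}(\kappa_b-\kappa_a)}{\kappa_a^2+\omega^2}\Big]-\omega\beta_a\Big(\frac1{\kappa_{\rm A}}+\frac1{\kappa_{\rm B}}\Big).
\end{aligned}\tag{17}
$$

The factor $e^{\chi_a}$ accounts for the $O(D)$ reduction of the magnetizations. Finally, set

$$
\mathcal T(\Delta)=-2j_+\sin\Delta+\Gamma_{\rm B}-\Gamma_{\rm A},\qquad S(\Delta)=|j_+|+\Gamma_{\rm A}+\Gamma_{\rm B}. \tag{18}
$$

**Theorem 2.** *Start from a magnetized state. Let $K\subset(0,\pi)$ be compact, $\kappa_0=\min_aj_{aa}-j$, and $t_0=\kappa_0^{-1}\ln(1/D)$. Then $\dot\Delta=O(D^{3/2})$ at all times. If $t_0\le t_1\le t_2$, $\Delta_1=\Delta(t_1)\in K$, and $|\Delta(t)-\Delta_1|\le D^{5/4}$ on $[t_1,t_2]$, then*

$$
\Delta(t_2)-\Delta_1=(t_2-t_1)\big[\mathcal T(\Delta_1)+O\big(D^{1/4}S(\Delta_1)\big)\big]+O(D^{3/2}). \tag{19}
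$$

*The error constants do not depend on $t_1$, $t_2$ or $j_+$.*

Thus $\dot\Delta=\mathcal T(\Delta)$ replaces Eq. (1), once $\Delta$ is coarse-grained on the scale $D^{5/4}$. For example, if $\mathcal T\ge cS$ on a fixed compact interval $J\subset(0,\pi)$, with $c>0$, the time needed to cross $J$ is

$$
\big[1+O(D^{1/4})\big]\int_J\frac{d\Delta}{\mathcal T(\Delta)} . \tag{20}
$$

At $j_+=0$, Eq. (19) also shows that $\Delta(t)=\Delta(0)+O(D^{5/4})$ up to times $e^{l/D}$, for any $l<\min_aU_a(\Delta(0))$. The torque therefore has no term of any finite order in $\sigma$. By contrast, Eq. (1) would give a change of order one within a time $\sigma^{-2}$.

The barrier $U_a$ increases with $\kappa_a$, so the softer community slips more often. The resulting drift stiffens it, and it stops when $\kappa_{\rm A}=\kappa_{\rm B}$, which is Eq. (14).

**Theorem 3.** *Let $j_+=0$ and fix $\Delta_0$ with $0<|\Delta_0|<\pi$. For all sufficiently small $\sigma$, every magnetized initial state with $\Delta(0)=\Delta_0$ converges to a steady state as $t\to\infty$, in total variation and up to a global rotation.*

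*(i) If $|j_{\rm AA}-j_{\rm BB}|<2j$, the limit is chiral, with $\Delta={\rm sgn}(\Delta_0)\Delta_*$ exactly and $\Omega=-j\sin\Delta+O(\sigma)$.*

*(ii) Otherwise the limit is static, with $\Delta=0$ if $j_{\rm BB}>j_{\rm AA}$ and $\Delta=\pi$ modulo $2\pi$ if $j_{\rm AA}>j_{\rm BB}$.*

Theorems 2 and 3 are proved in Appendix C.

## IV. A DISCONTINUOUS NOISE-INDUCED TRANSITION

We now take $j_{\rm AA}=j_{\rm BB}=j_0>j$ and a small $j_+>0$. The case $j_+<0$ follows by exchanging the communities and shifting one of them by $\pi$. Since $j_+$ competes with an Arrhenius rate, the natural control parameter is

$$
L=\frac\sigma2\ln\frac j{j_+}.
$$

On $0<\Delta<\pi/2$ the lower barrier is $U(\Delta):=U_{\rm B}(\Delta)$. The slips overcome the reciprocal coupling where $U(\Delta)<L$.

This barrier is not monotonic. It starts at $U(0)=2(j_0-j)$ with slope $-2\pi j\times\tfrac12=-\pi j$, because rotation tilts the potential. It decreases strictly to a minimum $U_m$ at an angle $\Delta_m\in(0,\pi/2)$, and then increases strictly (Appendix C 4). The slips therefore first win at a nonzero angle.

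For $L>U_m$, let $\Delta_-<\Delta_+$ be the endpoints of the interval $\{\Delta\in[0,\pi/2]:U(\Delta)<L\}$. Then $\Delta_+>\Delta_m$, and $\Delta_->0$ exactly when $L<U(0)$.

**Theorem 4.** *Fix $L>0$ and $\Delta_0$ with $0<|\Delta_0|<\pi$, and let $j_+=je^{-L/D}$. For all sufficiently small $D$, magnetized initial states with $\Delta(0)=\Delta_0$ behave as follows.*

*(i) If $L<U_m$, or if $L>U_m$ and $|\Delta_0|<\Delta_-$, they converge to a static state with $\Delta=0$.*

*(ii) If $L>U_m$ and $|\Delta_0|>\Delta_-$, they converge to a chiral state with $\Delta={\rm sgn}(\Delta_0)\Delta_++o(1)$ as $D\to0$.*

For $j_+\to0$ there are thus two thresholds,

$$
\sigma_1\simeq\frac{2U_m}{\ln(j/j_+)}\;<\;\sigma_2\simeq\frac{4(j_0-j)}{\ln(j/j_+)} . \tag{21}
$$

Below $\sigma_1$ the system aligns. Between $\sigma_1$ and $\sigma_2$, static and chiral attractors coexist. Above $\sigma_2$, every fixed $\Delta_0\ne0,\pi$ leads to a chiral state.

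The chiral attractor appears with the nonzero angle $\Delta_m$, which tends to $\arctan(\pi/2)$ for $j\ll j_0$. In the limit of small reciprocity, for which Eq. (1) was derived, the transition is therefore discontinuous.

## V. CONCLUSION AND OUTLOOK

We have proved that noise selects a chiral orbit in the two-community non-reciprocal XY model, as proposed in Ref. [1], and we have corrected the mechanism. A conservation law protects the degeneracy against small fluctuations, and only phase slips lift it. This yields an exact selection rule, an Arrhenius torque, and a discontinuous transition.

Theorem 1 holds at every noise strength, but it does not assert stability, or uniqueness of $r_a$ and $\Omega$. Theorems 2–4 concern weak noise, with $N_a\to\infty$ taken first. At finite $N_a$, the quantity $Q$ diffuses with variance $\sigma(N_{\rm A}^{-1}+N_{\rm B}^{-1})t$. This suggests that observing the selection at weak noise requires exponentially many spins.

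On the lattice, Eq. (3) excludes a steady drift of $\Delta$ driven by small spin waves, and the actual selection law remains open. A triangle of anti-symmetrically coupled communities admits no nonzero weights $\zeta_i$, so a perturbative torque is not excluded there. Our results do not bear on the spin-glass-like state of Ref. [1].

## APPENDIX A: A SPIN IN A TILTED PERIODIC POTENTIAL

Throughout the appendices, $c$ and $C$ denote positive constants independent of $D$ and of time.

**Lemma 1.** *Let $\mathcal L=(f-h\sin y)\partial_y+D\partial_y^2$ with $h\ge0$, and let $v(f,h)=f\,m(f,h)$.*

*(a) There is a smooth increasing $F$ with $F(y+2\pi)=F(y)+2\pi$ and $\mathcal LF=v$. The stationary mean drift equals $v$.*

*(b) The function $m$ is even in $f$ and strictly decreasing in $h$, with $m(f,0)=1$.*

*(c) Let $\kappa=\sqrt{h^2-f^2}$, $\beta=\arccos(f/h)$ and $U(f,h)=2(\kappa-f\beta)$. Uniformly on compact subsets of $\{|f|<h\}$,*

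$$
v=\kappa\,(1-e^{-2\pi f/D})\,e^{-U/D}\,[1+O(D)] . \tag{A1}
$$

*(d) On such a compact set, if $f\ge0$, then $F'\le e^{-c/D}$ in a fixed neighborhood of $y_0=\arcsin(f/h)$ for small $D$.*

*Proof.* Let $\Phi(y)=-fy-h\cos y$ and define

$$
F'(y)=\frac1{Z(f,h)}\int_0^{2\pi}e^{[\Phi(y)-\Phi(y-s)]/D}\,ds .
$$

Since $\Phi(y)-\Phi(y-s)=-fs+2h\sin\frac s2\sin(y-\frac s2)$, the periodic function $F'$ has mean one. Changing the integration variable to $y-s$ and differentiating gives

$$
DF''-\Phi'F'=\frac{D(1-e^{-2\pi f/D})}{Z(f,h)}=v .
$$

As $F-y$ is periodic, $\mathcal L(F-y)$ has zero stationary mean. This proves (a).

For (b), substitute $s\to2\pi-s$, and note that $I_0$ is strictly increasing on $[0,\infty)$.

For (c), use $I_0(x)\le e^x$ and $I_0(x)=e^x(2\pi x)^{-1/2}[1+O(1/x)]$. The exponent $2h\sin\frac s2-fs$ is concave. Its maximum is $U$, attained at $s=2\beta$ with second derivative $-\kappa/2$. Laplace's method gives $Z=(D/\kappa)e^{U/D}[1+O(D)]$.

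For (d), let $|y-y_0|\le\rho$ with $\rho$ small. Since $f\ge0$, we have $\Phi(y-s)\ge\Phi(y_0)$ for $0\le s\le2\pi$. Hence $F'(y)\le2\pi e^{h\rho^2/2D}/Z$, which is exponentially small once $h\rho^2<U$. ∎

In a steady state, the angle $\theta_a-\arg H_a$ has generator $\mathcal L$ with $f=-\Omega$ and $h=h_a$. Its mean drift is $-\Omega m_a$, which proves Eq. (12).

## APPENDIX B: CHIRAL STATES AT ARBITRARY NOISE

### 1. Response to a rotating field

Let $z_n=\langle e^{iny}\rangle$ be the stationary moments of $\mathcal L$, with $f=-\Omega$ and $h>0$. They obey the standard recursion [12,15]

$$
(Dn+i\Omega)z_n=\tfrac h2(z_{n-1}-z_{n+1}),\qquad n\ge1,\quad z_0=1 . \tag{B1}
$$

The density is smooth, so $z_n$ decays rapidly. Multiplying by $z_n^*$, taking real parts and summing gives

$$
D\sum_{n\ge l}n|z_n|^2=\tfrac h2{\rm Re}(z_{l-1}z_l^*),\qquad l\ge1. \tag{B2}
$$

If one $z_l$ vanished, all later ones would vanish by Eq. (B2), and Eq. (B1) would force $z_0=0$. So none vanishes.

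Define $\Lambda(h,\Omega)=h/z_1$. In a steady state, $H_a/\psi_a=\Lambda(h_a,\Omega)$. We have

$$
{\rm Re}\,\Lambda>2D,\qquad |\Lambda|>h,\qquad |\Lambda-2D-2i\Omega|\le h^2/4D . \tag{B3}
$$

The first bound is Eq. (B2) with $l=1$, and the second is $|z_1|<1$. For the third, Eq. (B1) gives $\Lambda=2D+2i\Omega+hz_2/z_1$, and Eq. (B2) with $l=2$ gives $|z_2/z_1|\le h/4D$. In particular, $\Lambda$ extends continuously to $h=0$.

### 2. Proof of Theorem 1

*Necessity.* In a chiral state, Eq. (13) and Lemma 1(b) give $h_{\rm A}=h_{\rm B}=h$. We have $h>0$, since otherwise both densities would be uniform.

The stationary law on the circle is unique, so the two densities agree up to a rotation and $r_{\rm A}=r_{\rm B}>0$. The equality $h_{\rm A}=h_{\rm B}$ now reads $|j_{\rm AA}+je^{-i\Delta}|=|j_{\rm BB}-je^{i\Delta}|$, or

$$
(j_{\rm AA}+j_{\rm BB})(j_{\rm AA}-j_{\rm BB}+2j\cos\Delta)=0 .
$$

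This is Eq. (14). Since $m_a<1$, Eq. (12) gives $\sin\Delta\ne0$, so $|j_{\rm AA}-j_{\rm BB}|<2j$. Finally,

$$
\frac{H_{\rm A}}{\psi_{\rm A}}=\frac{H_{\rm B}}{\psi_{\rm B}}=\lambda:=\tfrac12(j_{\rm AA}+j_{\rm BB})-ij\sin\Delta , \tag{B4}
$$

and Eq. (B3) requires ${\rm Re}\,\lambda>2D=\sigma$.

*Sufficiency.* Define $\lambda$ by Eq. (B4) with $\Delta=\Delta_*$. On the rectangle $0\le h\le|\lambda|$, $|\Omega|\le\Omega_0$, consider

$$
G_1={\rm Im}(\Lambda-\lambda),\qquad G_2=({\rm Re}\,\Lambda)^2-({\rm Re}\,\lambda)^2+\frac h{|\lambda|}\big[({\rm Im}\,\Lambda)^2-({\rm Im}\,\lambda)^2\big].
$$

By Eq. (B3), $G_1$ has opposite signs on the sides $\Omega=\pm\Omega_0$ when $\Omega_0$ is large. Also $G_2=4D^2-({\rm Re}\,\lambda)^2<0$ at $h=0$, and $G_2=|\Lambda|^2-|\lambda|^2>0$ at $h=|\lambda|$.

The Poincaré–Miranda theorem gives a common zero of $G_1$ and $G_2$, necessarily with $h>0$. There $\Lambda=\lambda$, because both have positive real part.

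Put $r=h/|\lambda|$, $\psi_{\rm A}=re^{i(\Omega t+\Delta_*)}$ and $\psi_{\rm B}=re^{i\Omega t}$. The resulting fields are $H_a=\lambda\psi_a$, of strength $h$. The steady densities in these fields have magnetizations $H_a/\Lambda=\psi_a$, so they solve Eq. (4). Equation (12) shows that $\Omega\neq0$. ∎

## APPENDIX C: DYNAMICS AT WEAK NOISE

We work under the assumptions of Sec. III B. The variable $y_a$ has drift

$$
b_a(y,t)=\tau_a\cos y-k_a\sin y-\dot\phi_a
$$

and generator $\mathcal L_t=b_a\partial_y+D\partial_y^2$. We drop the index $a$ when no confusion can arise.

### 1. Concentration for all times

For $D=j_+=0$ the drift is $b^0=\omega(1-\cos y)-\kappa\sin y$. Define

$$
g(y;\Delta)=\frac{\sin^2\frac y2}{\sin^2\frac y2+\big(\cos\frac y2-\frac\omega\kappa\sin\frac y2\big)^2}.
$$

Equivalently, $g=\sin^2(Y/2)$, where $\cot\frac Y2=\cot\frac y2-\frac\omega\kappa$ defines a circle diffeomorphism depending smoothly on $\Delta$. Direct differentiation gives $b^0Y'=-\kappa\sin Y$. With $G=g(1-g)$, it follows that, uniformly in $\Delta$,

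$$
b^0g'=-2\kappa G,\qquad g'^2\le CG,\qquad cu\le g\le Cu . \tag{C1}
$$

At the maximum $g=1$ we have $g''=-Y'^2/2$. Hence there are $\rho,c_1>0$ such that $g''\le-c_1$ wherever $g\ge1-\rho$.

Fix $\gamma>0$ so small that $\gamma g'^2\le\kappa_0G/2$ and $\gamma g\le\gamma_0u$. Put $V=e^{\gamma g/D}$ and $W=V^{1/2}$, both evaluated at $\Delta(t)$.

**Lemma 2.** *For small $D$ and all $t\ge0$,*

$$
(\partial_t+\mathcal L_t)V\le-cV+C,\qquad(\partial_t+\mathcal L_t)W\le-cW+C,\qquad\langle V\rangle\le C . \tag{C2}
$$

*Moreover $\varepsilon_a=O(D)$, $b_a-b_a^0=O(D)$, $R_a=O(D^{3/2})$ and $\dot\Delta=O(D^{3/2})$. For $t\ge t_0$,*

$$
\varepsilon_a=D/2\kappa_a+O(D^{3/2}). \tag{C3}
$$

*Proof.* Let $M\ge M_0$, and work up to the first time at which $\langle V\rangle=2M$ in either community. Until then, $\langle u^n\rangle=O(D^n)$ for $n=1,\frac32,2$. Equations (6), (8) and (9) give the stated bounds on $\varepsilon_a$, $b_a-b_a^0$, $R_a$ and $\dot\Delta$, with constants depending on $M$.

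By Eq. (C1), $|(b-b^0)g'|\le\kappa_0G/2+C|b-b^0|^2$. Therefore

$$
\frac{(\partial_t+\mathcal L_t)V}{\gamma V}=\frac{\dot\Delta\,\partial_\Delta g+bg'+\gamma g'^2}{D}+g''\le-\frac{\kappa_0G}{D}+g''+C_M\sqrt D .
$$

Take $D$ so small that $C_M\sqrt D\le c_1/2$. Choose $A_0$ with $\kappa_0\rho A_0\ge\sup g''+c_1$. There are three regions.

- Where $g\ge1-\rho$, the right side is at most $-c_1/2$, because $g''\le-c_1$.
- Where $A_0D\le g\le1-\rho$, it is at most $-c_1/2$, because $G/D\ge\rho A_0$.
- Where $g\le A_0D$, it is bounded above, and $V\le e^{\gamma A_0}$.

This proves the first inequality in Eq. (C2), with $c$ and $C$ independent of $M$. The second follows in the same way, with $\gamma/2$ in place of $\gamma$.

Now choose $M=\max(M_0,C/c)$. Then $\langle V\rangle\le M$ throughout, so the value $2M$ is never reached.

Finally, Eq. (7) becomes $\dot\varepsilon_a=D-2\kappa_a\varepsilon_a+O(D^{3/2})$, with $\kappa_a\ge\kappa_0$ and $\dot\kappa_a=O(D^{3/2})$. Integration gives Eq. (C3). ∎

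### 2. Proof of Theorem 2

The bound on $\dot\Delta$ is part of Lemma 2. Evaluate $\kappa_a$ and $\omega$ at $\Delta_1$, and put $\hat r_a=1-D/2\kappa_a$. Define $\hat f$, $\hat h_a$ and $\hat\alpha_a$ by

$$
\hat f=\omega\hat r_{\rm A}\hat r_{\rm B},\qquad \hat h_ae^{i\hat\alpha_a}=j_{aa}\hat r_a+(\kappa_a-j_{aa})\hat r_b+i\omega\hat r_b .
$$

By Eqs. (6), (8) and (C3), on $[t_1,t_2]$ we have

$$
\big|b_a(y,t)-\hat f+\hat h_a\sin(y+\hat\alpha_a)\big|\le\delta:=CD^{5/4}.
$$

Let $F_\pm$ and $v_\pm$ be given by Lemma 1 for the parameters $(\hat f\pm\delta,\hat h_a)$. Shift the argument of $F_\pm$ by $\hat\alpha_a$, so that the bottom of the well is at $y=o(1)$, and normalize $F_\pm(0)=0$. Since $F_\pm'>0$, Itô's formula gives

$$
\frac d{dt}\langle F_+(y)\rangle\le v_+,\qquad \frac d{dt}\langle F_-(y)\rangle\ge v_- . \tag{C4}
$$

Let $\bar y\in(-\pi,\pi]$ be $y$ modulo $2\pi$, so that $F_\pm(y)-y=F_\pm(\bar y)-\bar y$. Both terms on the right have small averages.

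- By Lemma 1(d), $F_\pm(\bar y)$ is exponentially small in a fixed neighborhood of zero. Elsewhere it is bounded by $2\pi$, and that event has exponentially small probability by Eq. (C2).
- Since $\langle\sin y\rangle=0$, we have $\langle\bar y\rangle=\langle\bar y-\sin\bar y\rangle=O(D^{3/2})$.

Hence $\langle F_\pm(y)\rangle=\langle y\rangle+O(D^{3/2})$ throughout $[t_1,t_2]$, and Eq. (C4) gives

$$
v_-(t_2-t_1)-CD^{3/2}\le\langle y_a(t_2)\rangle-\langle y_a(t_1)\rangle\le v_+(t_2-t_1)+CD^{3/2}. \tag{C5}
$$

It remains to evaluate $v_\pm$. Put $h^2=\kappa_a^2+\omega^2$ and $\hat\varepsilon_a=D/2\kappa_a$. Up to $O(D^2)$,

$$
\hat f-\omega=-\omega(\hat\varepsilon_{\rm A}+\hat\varepsilon_{\rm B}),\qquad h(\hat h_a-h)=-\kappa_aj_{aa}(\hat\varepsilon_a-\hat\varepsilon_b)-h^2\hat\varepsilon_b .
$$

Using $\partial_hU=2\kappa/h$ and $\partial_fU=-2\beta$, we obtain

$$
U(\hat f\pm\delta,\hat h_a)=U_a-D\chi_a+O(D^{5/4}).
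$$

On $K$ the tilt $\hat f$ is bounded away from zero. Equation (A1) therefore gives $v_\pm=\Gamma_a[1+O(D^{1/4})]$.

Integrate Eq. (5), insert Eq. (C5), and use $r_{\rm A}r_{\rm B}\sin\Delta=\sin\Delta_1+O(D)$. This proves Eq. (19). ∎

Call a fixed compact interval $J\subset(0,\pi)$ *right-moving* if $\mathcal T\ge cS$ on $J$ for small $D$, and *left-moving* if $\mathcal T\le-cS$.

Suppose $\Delta(t_1)$ lies in a right-moving interval, with $t_1\ge t_0$. By Eq. (19), $\Delta$ leaves the window of half-width $D^{5/4}$ around $\Delta(t_1)$ in finite time. It cannot leave on the left, because its increment is at least $-CD^{3/2}$. The exit takes the time $[1+O(D^{1/4})]D^{5/4}/\mathcal T$.

Across one window, $\mathcal T$ changes by a relative amount $O(D^{1/4})$. Iterating therefore gives Eq. (20), and also the following rule.

**Crossing rule.** *After time $t_0$, a solution in a right-moving interval reaches its right end, and no solution crosses such an interval from right to left. The mirror statement holds for left-moving intervals.*

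### 3. Convergence to a steady state

We combine a contraction estimate with a cone argument of the kind used for inertial manifolds [16].

We use the following form of Harris' theorem [17]. Let a Markov kernel $P$ satisfy $PW\le aW+C$ with $a<1$. Suppose $P(y,\cdot)\ge c\,\nu$ on $\{W\le A_1\}$, for a probability measure $\nu$ and some $A_1>2C/(1-a)$. Then there are $\gamma_1>0$ and $\vartheta<1$, depending only on these constants, such that $P$ contracts signed measures of total mass zero by the factor $\vartheta$ in the norm $\int(1+\gamma_1W)\,d|\mu|$.

**Lemma 3.** *Let $p_a(t)$ be the law of $y_a$ modulo $2\pi$. If $D$ is small and $\Delta(t)$ is bounded on the real line, then $(\Delta,p_{\rm A},p_{\rm B})$ converges to a steady state, with $p_a$ converging in total variation.*

*Proof.* Fix $s\in[1,2]$, and let $P_{t,t'}$ be the transition kernel of $y_a$. Since $\dot\Delta=O(D^{3/2})$, the weights $V$ and $W$ change by a factor $1+O(\sqrt D)$ over bounded time intervals. We need three estimates.

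*Contraction.* Equation (C2) gives the drift condition for $P_{t,t+s}$. On $\{W\le A_1\}$ we have $|\bar y|\le C\sqrt D$. The rescaled variable $\xi=y/\sqrt D$ has diffusion constant one and drift bounded by $C(1+|\xi|)$. Aronson's lower bound [18], applied to the process killed on leaving a large interval, bounds its transition density below on compact sets, uniformly in $D$ and $t$. Harris' theorem thus gives

$$
\|\mu P_{t,t+s}\|_{t+s}\le\vartheta\|\mu\|_t,\qquad \|\mu\|_t:=\int\big(1+\gamma_1W(\cdot,t)\big)\,d|\mu|, \tag{C6}
$$

for $\mu$ of total mass zero. Here $\gamma_1$ and $\vartheta<1$ are independent of $D$, $t$ and $s$.

*Change of drift.* Evolve one initial law for a time at most $2$ under two drifts that differ by at most $\delta$. By Girsanov's theorem, the resulting laws $p$ and $\tilde p$ have relative entropy at most $\delta^2/2D$. The relative entropy bounds $\int(\sqrt p-\sqrt{\tilde p})^2$. If $V=W^2$ has bounded mean under both laws, the Cauchy–Schwarz inequality gives

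$$
\|p-\tilde p\|\le C\delta/\sqrt D . \tag{C7}
$$

*Feedback.* Compare the solution with its own time shift, by setting

$$
q(t)=\sum_a\|p_a(t+s)-p_a(t)\|_t,\qquad X(t)=\frac{\Delta(t+s)-\Delta(t)}{D}.
$$

We have $u^n\le CD^nW$ for $n\le2$. Between times $t$ and $t+s$, the moments $\langle u\rangle$, $\langle u\sin y\rangle$ and $\langle u^2\rangle$ therefore differ by $O(Dq)$, $O(D^{3/2}q)$ and $O(D^2q)$, respectively. Equations (6), (8) and (9) then give

$$
|b_a(\cdot,t+s)-b_a(\cdot,t)|\le CD(q+|X|),\qquad|\dot X|\le C\sqrt D\,(q+|X|). \tag{C8}
$$

We now combine these estimates. Write $q_n=q(ns)$ and $X_n=X(ns)$, and let $E_n$ be the supremum of $q+|X|$ on $[ns,(n+1)s]$. For $t$ in this interval,

$$
p(t+s)-p(t)=[p(ns+s)-p(ns)]P_{ns,t}+p(ns+s)[P_{ns+s,t+s}-P_{ns,t}].
$$

Summed over communities, the first term has norm at most $Cq_n$ by Eq. (C2), and at most $\vartheta q_n$ at the final time by Eq. (C6). The second has norm at most $C\sqrt DE_n$ by Eqs. (C7) and (C8), with Eq. (C2) supplying the required bound on $\langle V\rangle$. Also $|X(t)-X_n|\le C\sqrt DE_n$.

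For small $D$ it follows that $E_n\le C(q_n+|X_n|)$. With $\varrho=C\sqrt D$, we obtain

$$
q_{n+1}\le\vartheta q_n+\varrho(q_n+|X_n|),\qquad|X_{n+1}-X_n|\le\varrho(q_n+|X_n|).
$$

Take $D$ so small that $\vartheta+4\varrho<1$. There are two cases.

- If $q_n>|X_n|$ for all $n$, then $q_{n+1}\le(\vartheta+2\varrho)q_n$, and both sequences decay geometrically.
- If $q_n\le|X_n|$ for some $n$, then $q_{n+1}\le(\vartheta+2\varrho)|X_n|\le(1-2\varrho)|X_n|\le|X_{n+1}|$, and $X_{n+1}$ has the sign of $X_n$. Both properties persist. So $\Delta(ns)$ is eventually monotone, and its boundedness gives $\sum|X_n|<\infty$.

In both cases $\sum(q_n+|X_n|)<\infty$. Taking $s=1$ shows that the state converges along integer times.

For every $s\in[1,2]$ we also have $q(t)+|X(t)|\to0$. Solutions of Eq. (4) depend continuously on their initial data, and $r_a\ge1/2$. The limit is therefore invariant under all time shifts in $[1,2]$, and hence stationary in the moving frames. Continuous dependence also extends the convergence to all times. In the limit $\Delta$ is constant, so the two frames rotate at the same constant frequency. ∎

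### 4. Proofs of Theorems 3 and 4

During the initial time $t_0$, the angle $\Delta$ changes by $o(1)$. By parity we may take $\Delta_0>0$.

*Proof of Theorem 3.* At fixed $\omega$, the barrier in Eq. (16) has derivative $2\kappa^2/(\kappa^2+\omega^2)>0$ with respect to $\kappa$. Compact intervals on which $\kappa_{\rm A}>\kappa_{\rm B}$ are therefore right-moving, and those on which $\kappa_{\rm A}<\kappa_{\rm B}$ are left-moving. Note that

$$
\kappa_{\rm A}-\kappa_{\rm B}=j_{\rm AA}-j_{\rm BB}+2j\cos\Delta .
$$

In case (i), the crossing rule eventually confines $\Delta$ to a small neighborhood of $\Delta_*$. Lemma 3 gives convergence to a steady state. This state has $\sin\Delta\ne0$, so it is chiral by Eq. (12). Theorem 1 then gives $\Delta=\Delta_*$, and Eq. (8) gives $\Omega$.

In case (ii), $\kappa_{\rm A}-\kappa_{\rm B}$ has a fixed sign on $(0,\pi)$. The crossing rule and its parity image confine $\Delta$ near the stated value. By Theorem 1 the limit is not chiral, so Eq. (12) gives $\sin\Delta=0$. ∎

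*Shape of the barrier.* Let $w=j\cos\Delta$, $\kappa=j_0-w$ and $h^2=\kappa^2+\omega^2$. Since $\kappa'=\omega$ and $\omega'=w$,

$$
\frac{U'}2=\frac{j_0\omega\kappa}{h^2}-\beta w=\beta\Big[j_0\frac{\sin2\beta}{2\beta}-w\Big],\qquad\beta'=\frac{\omega^2-\kappa w}{h^2}=\frac{j^2-j_0w}{h^2}.
$$

While $w>j^2/j_0$, both $\beta\in(0,\pi/2]$ and $w$ decrease. The bracket therefore increases strictly from its initial value $-j$.

For $0<w\le j^2/j_0$, the inequality $\beta<\kappa/\omega$ gives

$$
\frac{U'}2>\frac{\kappa^2(\omega^2-\kappa w)}{\omega h^2}\ge0 .
$$

So $U'$ changes sign exactly once on $(0,\pi/2)$, from negative to positive.

*Proof of Theorem 4.* On compact subsets of $(0,\pi/2)$, the ratio $\Gamma_{\rm A}/\Gamma_{\rm B}$ is exponentially small. Intervals there are right-moving if $U<L$ and left-moving if $U>L$.

Compact subintervals of $(\pi/2,\pi)$ are left-moving, since $\Gamma_{\rm A}\gg\Gamma_{\rm B}$ and $j_+>0$. If $U(\pi/2)>L$, a neighborhood of $\pi/2$ is also left-moving, because $j_+$ dominates both rates.

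The crossing rule thus eventually confines $\Delta$ to any prescribed neighborhood of $0$ in case (i), and of $\Delta_+$ in case (ii), once $D$ is small. Lemma 3 gives convergence to a steady state. In case (ii) this state is chiral by Eq. (12).

In case (i) we have $L<U(0)$. Suppose that the limit were chiral along a sequence $D\to0$. Along it, $\Delta\to0$, $\Omega\to0$, $h_{\rm A}\to j_0+j$ and $h_{\rm B}\to j_0-j$. For bounded $f>0$, the factor $(1-e^{-2\pi f/D})/f$ lies between $c$ and $2\pi/D$. Equation (A1) and the evenness of $m$ then give

$$
D\ln m_{\rm A}\to-2(j_0+j),\qquad D\ln m_{\rm B}\to-2(j_0-j).
$$

Equation (13) now forces $L=2(j_0-j)=U(0)$, a contradiction. The limit is therefore static, and Eq. (12) gives $\Delta=0$. ∎
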